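\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\len}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A sharp linear bound for the first Hilbert coefficient}
\author{Claude}
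\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D40, 13H15; Secondary 13A30, 13B22}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d\ge 1$ and multiplicity $e$ which contains a field. We prove that every proper ideal $I$ of finite colength satisfies $e_1(I)\le \frac12(e+d-2)\,e_0(I)$. The slope is the best possible for all $d$ and $e$, and the ring need not be Cohen-Macaulay or reduced. We also find a correction term which makes the bound exact for infinitely many ideals, and we show that equality is very restrictive when $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\m)$ is a Noetherian local ring of dimension $d\ge 1$ which contains a field, $I$ is an $\m$-primary ideal, and $\len$ denotes length. The Hilbert coefficients of $I$ are the integers $e_j(I)$ for which
$$\len(R/I^{n+1})=e_0(I)\binom{n+d}{d}-e_1(I)\binom{n+d-1}{d-1}+\cdots+(-1)^de_d(I)$$
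when $n$ is large. We put $e=e_0(\m)$, and we let $m(I)$ be the mixed multiplicity defined by
$$e_0(I^a\m^b)=e_0(I)a^d+d\,m(I)a^{d-1}b+\cdots+e\,b^d .$$

Estimates for the Hilbert coefficients in terms of the multiplicity lie behind the finiteness theorem of Srinivas and Trivedi \cite{ST}. For $e_1$ the prototype is the inequality $e_1(\m)\le\binom e2$ in Cohen-Macaulay rings; see \cite{KM}. Rossi and Valla \cite{RV}, Elias \cite{E1}, and Hanumanthu and Huneke \cite{HH} extended it to bounds of the form $e_1(I)\le\binom{e_0(I)-k}{2}$, where $k$ measures how deep $I$ lies in $R$. These bounds are quadratic in $e_0(I)$, although the ratio $e_1/e_0$ stays bounded along the powers of an ideal.

Linear bounds are known in two situations. For one-dimensional Cohen-Macaulay rings, Elias \cite[Proposition 1.1]{E2} gave a bound of slope $e-1$. Polini, Ulrich and Vasconcelos \cite{PUV} proved that $e_1(I)\le\frac{d-1}2e_0(I)$ in regular local rings. They also treated reduced Cohen-Macaulay algebras essentially of finite type over a perfect field, where their bound involves the type of $R$ and an element of the Jacobian ideal. It applies to the normal Hilbert coefficient as well, and so cannot depend on $R$ through $d$ and $e$ alone.

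We show that for $e_1(I)$ the numbers $d$ and $e$ suffice, and we find the optimal slope. Our main result, Theorem~\ref{main}, is the inequality
\begin{equation}\label{bound}
2e_1(I)\le (e+d-2)\,e_0(I)-(d-1)\,m(I).
\end{equation}
There is no assumption on the depth or the singularities of $R$. For $I=\m$ it reads $e_1(\m)\le\binom e2$. For $e=1$ it refines the bound for regular rings, and for $d=1$ it halves the slope in the bound of Elias. For all $d$ and $e$ there is a ring with infinitely many ideals attaining equality (Example~\ref{sharp}). If $d\ge2$ and $R$ is formally equidimensional, equality forces $I$ to be projectively equivalent to $\m$ (Theorem~\ref{equality}).

We view $R$ as a cover with $e$ sheets of a regular ring, and compare a model of the blowup of $I$ with its dual. The sum of their first Hilbert coefficients is controlled by duality. This step is a geometric form of the use of the Brian\c con-Skoda theorem in \cite{PUV}; second coefficients are also studied through Riemann-Roch in \cite{MS}. The difference of the two coefficients is the main problem, since $I$ can have different integral closures on different sheets and the cover need not be Gorenstein. We bound it by grouping the sheets into clusters along each exceptional divisor, and attaching to each cluster a determinant of Vandermonde type.

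\section{Dimension One}

Factoring out $d-1$ general elements of $I$ replaces $e$ by $m(I)$, so \eqref{bound} does not reduce to the one-dimensional case. Its proof does rest on a computation over a discrete valuation ring, which we carry out in this section. We first fix notation for all $d$.

\begin{discussion}\label{setup}
Enlarging the residue field and completing change none of the numbers in \eqref{bound}. So let $R$ be complete, with an infinite coefficient field $k$. Let $x_1,\dots,x_d$ generate a minimal reduction of $\m$, and set $A=k[[x_1,\dots,x_d]]$, with maximal ideal $\n$ and fraction field $K$. Then $R$ is a finite $A$-module of rank $e$. Factoring out the $A$-torsion of $R$ preserves $e$, $e_0(I)$ and $m(I)$. It does not increase $\len(R/I^n)$, and hence does not decrease $e_1(I)$. We therefore assume that $R$ is torsion-free over $A$. Unless indicated otherwise, lengths, Euler characteristics and intersection numbers are computed over $A$.

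Choose a finite normal extension $K'/K$, of degree $q$, such that all residue fields of $\cK=R\otimes_AK'$ equal $K'$. Let $A'$ be the integral closure of $A$ in $K'$. It is a complete normal local domain, finite over $A$. Choose a composition series of ideals
$$\cK=F_0\supset F_1\supset\cdots\supset F_e=0 .$$
The ring $\cK$ acts on $F_{j-1}/F_j$ through a $K'$-algebra map $\phi_j:\cK\to K'$, and $\phi_j(R)\subset A'$. Set $I_j=\phi_j(I)A'$, and let $\epsilon_j=\lim d!\,\len(A'/I_j^n)/n^d$.

Let $R'$ be the image of $R\otimes_AA'$ in $\cK$. It contains a copy of $R^q$ with $A$-torsion quotient. It is also filtered by $A'$-modules of rank one on which $R$ acts through the $\phi_j$. Hence $\sum_j\epsilon_j=q\,e_0(I)$. The series may run through the local factors of $\cK$ in any order, so we can arrange that $\epsilon_1\ge\cdots\ge\epsilon_e$. Then
\begin{equation}\label{cheb}
2\sum_{j=1}^e(j-1)\epsilon_j\le (e-1)\,q\,e_0(I),
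\end{equation}
with equality only if all the $\epsilon_j$ are equal.
\end{discussion}

\begin{definition}\label{cluster}
Let $D$ be a discrete valuation ring of $K'$ dominating $A'$, with valuation $w$ and uniformizer $\pi$. Put $\nu_j=w(I_j)$. Write $i\sim j$ if
$$w(\phi_i(y)-\phi_j(y))>\min(\nu_i,\nu_j)\quad\text{for all }y\in I.$$
This forces $\nu_i=\nu_j$, and it is an equivalence relation on $\{1,\dots,e\}$. Its classes are the \emph{clusters} at $D$. For a cluster $S$, let $\nu_S$ be the common value of the $\nu_j$ with $j\in S$. Indices with the same $\phi_j$ are equivalent, so $S$ determines a direct factor $\cK_S$ of $\cK$ of dimension $|S|$. We let $C_S\subset\cK_S$ be the $D$-algebra generated by the images of $R$ and $\pi^{-\nu_S}I$.
\end{definition}

\begin{lemma}\label{local}
Let $S$ be a cluster at $D$, and write $s=|S|$ and $\nu=\nu_S$.
\begin{enumerate}
\item $C_S$ is a local ring, free of rank $s$ over $D$, and $IC_S=\pi^\nu C_S$.
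\item There are integers $0\le n_t\le t$ and elements $\beta_t\in I^{n_t}$, for $0\le t<s$, such that the elements $\pi^{-n_t\nu}\beta_t$ form a basis of $C_S$.
\item For each $i\notin S$ there is $\theta_i\in I$ such that, in $C_S$, the element $\theta_i-\phi_i(\theta_i)$ is a unit multiple of $\pi^{\min(\nu_i,\nu)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $C_S$ has finitely many generators $z$. Each satisfies $\prod_{j\in S}(z-\phi_j(z))=0$ with $\phi_j(z)\in D$. So $C_S$ is finite over $D$, and it spans $\cK_S$. Its maximal ideals are the ideals $\phi_j^{-1}(\pi D)$ with $j\in S$. These coincide, because the maps $\phi_j$ agree modulo $\pi$ on $R=k+\m$ and on $\pi^{-\nu}I$. If $y\in I$ and $w(\phi_j(y))=\nu$, then $\pi^{-\nu}y$ is a unit of $C_S$.

(2) Let $N_t$ be the subspace of $C_S/\pi C_S$ spanned by the images of $\pi^{-n\nu}I^n$ for $0\le n\le t$. If $N_t=N_{t+1}$, then $N_t$ contains $1$ and is stable under the algebra generators, so it is the whole space. Thus $\dim N_t\ge\min(t+1,s)$. Build a basis by passing successively through $N_0\subset N_1\subset\cdots$, and apply Nakayama's lemma.

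(3) Fix $j\in S$. Since $i\not\sim j$, some $\theta_i\in I$ has $w(\phi_j(\theta_i)-\phi_i(\theta_i))=\min(\nu_i,\nu)$. The quotient of $\theta_i-\phi_i(\theta_i)$ by $\pi^{\min(\nu_i,\nu)}$ lies in the local ring $C_S$, and $\phi_j$ sends it to a unit.
\end{proof}

\begin{theorem}\label{onedim}
If $d=1$, then $2e_1(I)\le(e-1)\,e_0(I)$.
\end{theorem}

\begin{proof}
Let $(a)$ be a reduction of $I$ and put $B=R[I/a]$. For large $n$ we have $I^n=a^nB$, so $e_1(I)=\len(B/R)$. Take $D=A'$ and $C=\prod_SC_S$. The ideal $IC$ is invertible and has $aC$ as a reduction, so $IC=aC$. Therefore $R'\subset B\otimes_AD\subset C$, and $q\,e_1(I)\le\len(C/R')$.

List the clusters so that $\nu_S$ does not increase. For a cluster $S$, let $P_S\in R'$ be the product of the elements $\theta_i-\phi_i(\theta_i)$ of Lemma~\ref{local}(3), taken over all $i$ in earlier clusters. Let $r_S$ be the number of these indices. Since $\theta_i-\phi_i(\theta_i)$ kills $F_{i-1}/F_i$, the element $P_S$ vanishes in the factors of $C$ belonging to earlier clusters. In $C_S$ it is a unit multiple of $\pi^{r_S\nu_S}$.

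As $S$ and $t$ vary, the $e$ elements $P_S\beta_t$ of $R'$ thus have a block triangular matrix with respect to a basis of $C$. The valuation of its determinant is at most
$$\sum_S\Big(|S|\,r_S+\binom{|S|}2\Big)\nu_S=\sum_{j=1}^e(j-1)\nu_j .$$
This bounds the length of $C/R'$ over $D$. Multiplying by $\len(D/\pi D)$ gives $\len(C/R')\le\sum_j(j-1)\epsilon_j$, and \eqref{cheb} finishes the proof.
\end{proof}

\begin{example}
Let $R=k[[t^e,t^{eN+1}]]$ and $I=(t^{eN},t^{eN+1})$, where $N\ge1$. Then $e_0(I)=eN$ and $B=k[[t]]$. Hence $e_1(I)$ is the number of gaps of the semigroup $\langle e,eN+1\rangle$, which is $(e-1)eN/2$. So Theorem~\ref{onedim} is sharp for every $e$, even among plane branches.
\end{example}

\section{Higher Dimension}

We keep the notation of Discussion~\ref{setup} and suppose that $d\ge2$. We begin by extending the definition of $e_0$ and $e_1$ to sheaves. For Snapper polynomials and intersection numbers we refer to \cite{Kl}.

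Let $X$ be a proper $R$-scheme on which $L=I\cO_X$ is invertible. Assume that every irreducible component of $X$ is dominant and generically finite over $\Spec A$. One such scheme is the blowup $W$ of $I$, and every other one maps to $W$. Let $E\subset X$ be the divisor defined by $L$. For a coherent sheaf $\cG$, the kernel and cokernel of $\cG\otimes L^{n+1}\to\cG\otimes L^n$ are sheaves on $E$. Set $p_\cG(n)=\chi(\text{cokernel})-\chi(\text{kernel})$. This is a polynomial in $n$, and it is additive in $\cG$.

If $Z\subset X$ is an integral closed subscheme, then $p_{\cO_Z}(n)$ equals $\chi(L^n|_Z)-\chi(L^{n+1}|_Z)$ when $Z\subset E$, and $\chi(L^n|_{Z\cap E})$ otherwise. It follows that $\deg p_\cG<\dim\operatorname{Supp}\cG$. We write
$$p_\cG(n)=e_0(\cG)\binom{n+d-1}{d-1}-e_1(\cG)\binom{n+d-2}{d-2}+\cdots .$$
If $h$ is a morphism between two such schemes, the projection formula gives
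\begin{equation}\label{push}
p_\cG=\sum_i(-1)^ip_{R^ih_*\cG}.
\end{equation}

\begin{lemma}\label{sheaves}
\begin{enumerate}
\item If $\dim\operatorname{Supp}\cG\le d-1$, then $e_1(\cG)$ depends only on the $(d-1)$-cycle of $\cG$, and does so linearly. If $Z\subset E$ is integral of dimension $d-1$, then $e_1(\cO_Z)=(L^{d-1}\cdot Z)\ge0$.
\item If $\cG\subset\cG'$, with equality over all primes of $A$ of height at most one, then $e_1(\cG)\le e_1(\cG')$.
\item We have $e_0(\cO_X)=(L^{d-1}\cdot E)$. If $\cM$ is invertible, then $e_1(\cM)=e_1(\cO_X)-(\cM\cdot L^{d-2}\cdot E)$.
\item If $X\to\Spec R$ is an isomorphism over all primes of $A$ of height at most one, then $e_0(I)=e_0(\cO_X)$ and $e_1(I)\le e_1(\cO_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the formulas for $p_{\cO_Z}$, since $L$ is globally generated. Statement (3) follows from $p_\cM(n)=\chi((\cM\otimes L^n)|_E)$.

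For (2), let $Z$ be a $(d-1)$-dimensional component of the support of $\cG'/\cG$. If $Z\subset E$, then $e_1(\cO_Z)\ge0$ by (1). Otherwise the image of $Z$ in $W$ is birational to its image in $\Spec R$, and so has dimension at most $d-2$. Then $e_1(\cO_Z)=0$ by \eqref{push}.

For (4), note that $p_{\cO_W}(n)=\len(I^n/I^{n+1})$ for large $n$, so $e_i(\cO_W)=e_i(I)$ for $i=0,1$. Let $h:X\to W$ be the natural map. Its fibres are finite outside a closed set of dimension at most $d-2$. So the sheaves $R^ih_*\cO_X$ with $i>0$ do not contribute to $e_0$ or $e_1$. Now apply (2) to $\cO_W\subset h_*\cO_X$.
\end{proof}

Next we construct blowups which are finite and flat over a modification of the base. Let $(T,\Lambda)$ be either $(A,R)$ or $(A',R')$. A \emph{model} of $T$ is a normal integral scheme which is projective and birational over $\Spec T$. We regard $\Lambda\otimes_T\operatorname{Frac}T$ as a constant sheaf on each model.

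\begin{lemma}\label{model}
Let $J\subset\Lambda$ be an ideal containing a power of $\n$. On every sufficiently high model $Y$ of $T$ there is a locally free $\cO_Y$-algebra $\cB\subset\Lambda\otimes_T\operatorname{Frac}T$ of rank $e$ which is locally of the form $(\cO_Y\Lambda)[J/b]$ with $b\in J$. The ideal $J\cB$ is invertible, and $\cB=\cO_Y\Lambda$ outside the closed fibre. When $T=A'$, we may also assume that the image of $\cB$ in each $\cK/F_j$ is locally free.
\end{lemma}

\begin{proof}
Take a model on which the ideal generated by the norms $\Nm(b)$, $b\in J$, is invertible. Consider an open set where $\Nm(b)$ generates it. For $y\in J$, the characteristic polynomial of $y/b$ is $\Nm(tb-y)/\Nm(b)$. It takes values in $\cO_Y$ for all $t\in A$. The residue field is infinite, so its coefficients lie in $\cO_Y$. Hence $(\cO_Y\Lambda)[J/b]$ is finite over $\cO_Y$.

If $b'$ is another choice, then $b'/b$ has unit norm, so it is a unit of this algebra by the Cayley-Hamilton theorem. The algebras therefore glue. Outside the closed fibre $\Nm(b)$ is a unit, so $b$ is a unit of $\cO_Y\Lambda$.

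Finally, pass to a model on which the fractional ideal of maximal minors of a generating set of $\cB$ is invertible. The algebra generated by $\cB$ on this model is locally free by Cramer's rule. The same applies to its images in the $\cK/F_j$.
\end{proof}

Apply the lemma to $I\subset R$, on a model $f:Y\to\Spec A$ where $\cN=\n\cO_Y$ is invertible. Call the resulting algebra $\cB$. We identify $\cB$-modules with sheaves on $X=\Spec\cB$, and write $\cB^\vee=\mathcal Hom_{\cO_Y}(\cB,\cO_Y)$. A finite-dimensional algebra and its dual have the same length at each maximal ideal. So Lemma~\ref{sheaves}(1) shows that
\begin{equation}\label{torsion}
e_1(\cB\otimes\cG)=e_1(\cB^\vee\otimes\cG)\quad\text{for every coherent torsion sheaf $\cG$ on $Y$,}
\end{equation}
and that this number depends only on the divisor of $\cG$.

We use one fact about regular schemes. Let $Y\to Y_1$ be a projective birational map of integral excellent schemes with compatible canonical sheaves, where $Y$ is normal and $Y_1$ is regular. Then $\omega_{Y_1}\cO_Y\subset\omega_Y$, and the inclusion is strict along every exceptional divisor. The inclusion is the pseudo-rationality of regular rings \cite[\S4]{LT}. Its strictness says that regular schemes are terminal \cite[\S2.1]{Ko}. We take $Y_1$ to be the blowup of $\n$, whose canonical sheaf over $A$ is $(\n\cO_{Y_1})^{1-d}$. This gives $\cN^{1-d}\subset\omega_Y$.

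\begin{lemma}\label{sum}
$e_1(\cB)+e_1(\cB^\vee)\le(d-1)\big(e_0(I)-m(I)\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal D=f^!A$, so that $\omega_Y=H^0(\mathcal D)$. Since $Y$ is normal, the other cohomology sheaves of $\mathcal D$ are supported in codimension at least two. Let $\cG$ be a bounded coherent complex whose cohomology is supported on the closed fibre. Grothendieck duality \cite{Ha} identifies $R\Gamma R\mathcal Hom(\cG,\mathcal D)$ with $R\operatorname{Hom}_A(R\Gamma\cG,A)$. Thus $\chi(R\mathcal Hom(\cG,\mathcal D))=(-1)^d\chi(\cG)$.

Take $\cG$ to be the complex $L^{n+1}\to L^n$ of locally free $\cO_Y$-modules, where $L=I\cB$. We obtain
$$\sum_i(-1)^ip_{\cB^\vee\otimes H^i(\mathcal D)}(-n-1)=(-1)^{d-1}p_\cB(n).$$
The terms with $i\neq0$ have degree less than $d-2$. Comparing the coefficients of $n^{d-1}$ and $n^{d-2}$ yields
$$e_1(\cB)+e_1(\cB^\vee\otimes\omega_Y)=(d-1)\,e_0(I).$$
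Let $H\subset X$ be the divisor defined by $\cN\cB$. By Lemma~\ref{sheaves}(1), (2) and \eqref{torsion},
\begin{equation}\label{discrep}
e_1(\cB^\vee\otimes\omega_Y)\ge e_1(\cB^\vee\otimes\cN^{1-d})=e_1(\cB^\vee)+(d-1)(L^{d-1}\cdot H).
\end{equation}

It remains to see that $(L^{d-1}\cdot H)=m(I)$. Computing $e_1(\cN\cB)$ by parts (1) and (3) of Lemma~\ref{sheaves} shows that $(L^{d-1}\cdot H)=(\cN\cdot L^{d-2}\cdot E)$. Parts (3) and (4), applied to the ideal $I^a\n^b$, give
$$e_0(I^a\m^b)=e_0(I^a\n^b)=\big((L^a\otimes\cN^b)^{d-1}\cdot(aE+bH)\big).$$
The coefficient of $a^{d-1}b$ on the right is $d\,(L^{d-1}\cdot H)$.
\end{proof}

To estimate $e_1(\cB)-e_1(\cB^\vee)$ we pass to $K'$. Put
$$J_i=IR'+I_iR'\qquad(1\le i\le e).$$
Apply Lemma~\ref{model} to the product $J=J_1\cdots J_e$, on a model $Y'$ of $A'$ which admits a map $g:Y'\to Y$ over $A$. Call the resulting algebra $\cC$. Each $J_i\cC$ is invertible, because their product is.

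Since $Y'$ is normal, $\phi_j$ maps $\cC$ onto $\cO_{Y'}$. It defines a closed subscheme of $\Spec\cC$ isomorphic to $Y'$, which we call the $j$th \emph{sheet}. The sheets cover $\Spec\cC$ as a set. Put $\cF_j=\cC\cap F_j$. Each $\cC/\cF_j$ is locally free, and $\cM_j=\cF_{j-1}/\cF_j$ is an invertible sheaf on the $j$th sheet. The ideals
$$L_j=I_j\cO_{Y'}=\phi_j(J_j\cC),\qquad L_{ij}=(I_i+I_j)\cO_{Y'}=\phi_j(J_i\cC)$$
are invertible too. Let $E_j$ be the divisor defined by $L_j$. For an invertible sheaf $\cM$ on $Y'$ write
$$\langle\cM\rangle_j=(\cM\cdot L_j^{d-2}\cdot E_j).$$
We have $\langle L_j\rangle_j=\epsilon_j$, by Lemma~\ref{sheaves}(3) and the argument for (4).

\begin{lemma}\label{structure}
\begin{enumerate}
\item At every point of the $j$th sheet, $I\cC=J_j\cC=I_j\cC$. In particular $I\cC$ is invertible.
\item Let $Z$ be a prime divisor of $Y'$ in the closed fibre, with local ring $D$. Then $\cC\otimes D=\prod_SC_S$, where $S$ runs over the clusters at $D$.
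\item $q\big(e_1(\cB)-e_1(\cB^\vee)\big)\le-2\sum_j\langle\cM_j\rangle_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At such a point, an element of $J_j$ generates the invertible ideal $J_j\cC$ exactly when its image under $\phi_j$ generates $L_j$. Both $I$ and $I_j$ contain such an element.

(2) Write $\cC\otimes D=(DR')[J/b]$ and $C=\prod_SC_S$. By Lemma~\ref{local}(1) the ideal $JC$ is invertible. For every $j$ the element $\phi_j(b)$ generates $\phi_j(J)D$, so $b$ generates $JC$. Hence $\cC\otimes D\subset C$.

Each sheet of $\Spec(\cC\otimes D)$ has a single closed point, so $\cC\otimes D$ is a product of local rings. Two equivalent sheets belong to the same factor, since $C_S$ is local. Conversely, by (1), the factor to which the $j$th sheet belongs contains $\pi^{-\nu_j}I$. The maps $\phi_i$ of all sheets in this factor agree on it modulo $\pi$, so these sheets are equivalent. Thus the factors correspond to the clusters, and each contains the generators of $C_S$.

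(3) The function $\cG\mapsto e_1(\cB\otimes\cG)-e_1(\cB^\vee\otimes\cG)$ is additive on coherent sheaves on $Y$, and it vanishes on torsion sheaves by \eqref{torsion}. In the Grothendieck group, $Rg_*\cO_{Y'}$ differs from $\cO_Y^q$ by torsion sheaves. So \eqref{push} gives
$$q\big(e_1(\cB)-e_1(\cB^\vee)\big)=e_1(g^*\cB)-e_1(g^*\cB^\vee).$$
Locally $g^*\cB=(\cO_{Y'}R)[I/a]$. The element $a$ generates $I\cC$: the fractions $y/a$ with $y\in I$ are integral over $\cO_{Y'}$, so $\phi_j(a)$ generates $L_j$ for all $j$. Hence $g^*\cB\subset\cC$, and dually $\cC^\vee\subset g^*\cB^\vee$. Both inclusions are equalities outside the closed fibre. By Lemma~\ref{sheaves}(2), the right side above is at most $e_1(\cC)-e_1(\cC^\vee)$.

Now $\cC$ is filtered by the sheaves $\cM_j$, and $\cC^\vee$ by the sheaves $\cM_j^{-1}$, on the respective sheets. Lemma~\ref{sheaves}(3) shows that $e_1(\cC)-e_1(\cC^\vee)=-2\sum_j\langle\cM_j\rangle_j$.
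\end{proof}

We do not estimate the numbers $\langle\cM_j\rangle_j$ one at a time. The next lemma controls their sum by working on one divisor and one cluster at a time.

\begin{lemma}\label{positive}
$\displaystyle\sum_j\langle\cM_j\rangle_j+\sum_{i<j}\langle L_{ij}\rangle_j\ge0$.
\end{lemma}

\begin{proof}
The cycle of $E_j$ is $\sum_Z\nu_j(Z)Z$, where $Z$ runs over the prime divisors of $Y'$ in the closed fibre. Since $\nu_j(Z)$ is constant on clusters, it suffices to prove that
\begin{equation}\label{oneZ}
\sum_{j\in S}\Big(\Big(\cM_j\otimes\bigotimes_{i<j}L_{ij}\Big)\cdot L_j^{d-2}\cdot Z\Big)\ge0
\end{equation}
for each $Z$ and each cluster $S$ at the local ring $D$ of $Z$.

Fix $j_0\in S$. By Lemma~\ref{structure}(2), the sheets in $S$ coincide over the generic point of $Z$, and hence over all of $Z$. By Lemma~\ref{structure}(1) we then have $L_j=L_{ij}=L_{j_0}$ near $Z$ for all $i,j\in S$. Choose $\beta_t$, $n_t$ and $\theta_i$ as in Lemma~\ref{local}. Put $r=\sum_tn_t\le\binom{|S|}2$ and
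$$\mathcal P=L_{j_0}^{\,r}\otimes\bigotimes_{j\in S}\Big(\cM_j\otimes\bigotimes_{i<j,\ i\notin S}L_{ij}\Big).$$
The left side of \eqref{oneZ} equals
$$(\mathcal P\cdot L_{j_0}^{d-2}\cdot Z)+\Big(\binom{|S|}2-r\Big)(L_{j_0}^{d-1}\cdot Z).$$
As $L_{j_0}$ is globally generated, it is enough to find a nonzero section of $\mathcal P$ on the normalization of $Z$.

Let $\kappa=D/\pi D$. The algebra $C_S\otimes\kappa$ is a direct factor of $\cC\otimes\kappa$. The ideals $\cF_j$ induce on it a filtration with quotients $\cM_j\otimes\kappa$, $j\in S$. So its determinant is $\bigotimes_{j\in S}\cM_j\otimes\kappa$. Regard $\beta_t$ as an element of $L_{j_0}^{n_t}\otimes C_S$, and $\phi_j(\theta_i)-\phi_i(\theta_i)$ as a section of $L_{ij}$. Then
$$\sigma=(\beta_0\wedge\cdots\wedge\beta_{|S|-1})\cdot\prod_{j\in S}\ \prod_{i<j,\ i\notin S}\big(\phi_j(\theta_i)-\phi_i(\theta_i)\big)$$
defines a rational section of $\mathcal P|_Z$. It is nonzero by parts (2) and (3) of Lemma~\ref{local}. We show that it has no poles.

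Let $O\subset\kappa$ be the local ring of a prime divisor of the normalization of $Z$, and let $z\in Z$ be its center. Let $\bar C$ be the image of $\cC\otimes O$ in $C_S\otimes\kappa$. It is free over $O$. It is also local, since the maps $\phi_j$ with $j\in S$ agree on it. Therefore the map $\cC_z\to\bar C$ factors through the local ring of $\Spec\cC$ at the point of the $j_0$th sheet over $z$. Let $c$ generate $L_{j_0}$ at $z$. By Lemma~\ref{structure}(1), the class of $\beta_t/c^{n_t}$ lies in $\bar C$. Hence the wedge product of the $\beta_t$ lies in $L_{j_0}^r\otimes\det\bar C$.

Choose a basis $(c_j)_{j\in S}$ of $\bar C$ adapted to the filtration, so that $c_j\in\cF_{j-1}\otimes\kappa$. Let $[c_j]$ be the class of $c_j$ in $\cM_j\otimes\kappa$. Then $\bigotimes_j[c_j]$ generates $\det\bar C$. Lift $c_j$ to $\tilde c_j\in\cC\otimes O$. For $i\notin S$, let $b_i$ generate the invertible ideal $J_i\cC_z$ of the semilocal ring $\cC_z$, and put
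$$u_i=(\theta_i-\phi_i(\theta_i))/b_i\in\cC_z .$$
Note that $\phi_i(u_i)=0$, so $u_i$ kills $\cM_i$.

For $j\in S$, consider $v_j=\tilde c_j\prod_{i<j,\ i\notin S}u_i$. We claim that $v_j$ vanishes in $(\cC/\cF_{j-1})\otimes\kappa$. In the factor of this algebra belonging to $S$, the element $\tilde c_j$ already vanishes. The product of the other factors is filtered by the $\cM_i\otimes\kappa$ with $i<j$ and $i\notin S$, so it is killed by $\prod u_i$. This proves the claim.

Since $\cC/\cF_{j-1}$ is locally free, it follows that $v_j\in\cF_{j-1}\otimes O$. Taking its class in $\cM_j$ gives
$$[c_j]\prod_{i<j,\ i\notin S}\frac{\phi_j(\theta_i)-\phi_i(\theta_i)}{\phi_j(b_i)}\ \in\ \cM_j\otimes O .$$
Here $\phi_j(b_i)$ generates $L_{ij}$ at $z$. Multiplying over $j\in S$, we conclude that $\sigma\in\mathcal P\otimes O$.
\end{proof}

\begin{theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$ and multiplicity $e$ which contains a field. Then every $\m$-primary ideal $I$ satisfies
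$$2e_1(I)\le(e+d-2)\,e_0(I)-(d-1)\,m(I).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{onedim} we may assume that $d\ge2$. Apply parts (1) and (3) of Lemma~\ref{sheaves} to $L_j\subset L_{ij}$ on the $j$th sheet. This gives
\begin{equation}\label{pair}
\epsilon_j-\langle L_{ij}\rangle_j=\sum_Z\max\big(\nu_j(Z)-\nu_i(Z),0\big)\,(L_j^{d-1}\cdot Z)\ge0 .
\end{equation}
Combining Lemma~\ref{structure}(3), Lemma~\ref{positive}, \eqref{pair} and \eqref{cheb}, we get
$$e_1(\cB)-e_1(\cB^\vee)\le\frac2q\sum_{i<j}\langle L_{ij}\rangle_j\le\frac2q\sum_j(j-1)\epsilon_j\le(e-1)\,e_0(I).$$
Add this to the inequality of Lemma~\ref{sum}. Since $e_1(I)\le e_1(\cB)$ by Lemma~\ref{sheaves}(4), the theorem follows.
\end{proof}

Mixed multiplicities increase when an ideal is made smaller, so we obtain the following.

\begin{corollary}
If $I\subset\m^N$, then $2e_1(I)\le(e+d-2)\,e_0(I)-(d-1)\,eN^{d-1}$.
\end{corollary}

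\begin{example}\label{sharp}
Let $A=k[[x_1,\dots,x_d]]$ and $h\in\n^{eN}$, where $e,N\ge1$. Set $R=A[y]/(y^e-h)$ and $I=\n^NR+yR$. Then $R$ has multiplicity $e$, and $I^n=\bigoplus_{j<e}\n^{N(n-j)}y^j$ for $n\ge e$. Therefore
$$\len(R/I^n)=\sum_{j=0}^{e-1}\binom{N(n-j)+d-1}{d}\qquad(n\ge e).$$
From this we read off
$$e_0(I)=eN^d,\qquad e_1(I)=\binom e2N^d+\frac{d-1}2\,e\,(N^d-N^{d-1}).$$
Since $\n^NR$ is a reduction of $I$, we have $m(I)=eN^{d-1}$. So equality holds in Theorem~\ref{main}.

Taking $h=0$ and letting $N$ grow shows that the slope $(e+d-2)/2$ cannot be lowered, even for a single ring. Taking $h=\sum_ix_i^{eN}$ in characteristic zero shows that it cannot be lowered by restricting to isolated hypersurface singularities.
\end{example}

In these examples $I$ has the same integral closure as a power of $\m$. In higher dimension something close to this is forced.

\begin{theorem}\label{equality}
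Suppose that $d\ge2$, that $R$ is formally equidimensional, and that equality holds in Theorem~\ref{main}. Then $\overline{I^a}=\overline{\m^b}$ for some positive integers $a$ and $b$.
\end{theorem}

\begin{proof}
The torsion removed in Discussion~\ref{setup} is now nilpotent, and equality persists after its removal. Integral closures contract along faithfully flat maps. So we may work in the setting of Discussion~\ref{setup}. Equality must hold in \eqref{cheb}, in \eqref{discrep}, and in \eqref{pair} for all $i<j$.

The divisors $Z\subset Y'$ with $(L_j^{d-1}\cdot Z)>0$ are those which give the Rees valuations of $I_j$. Equality in \eqref{pair} therefore means that $I_i\subset\overline{I_j}$ for $i<j$. Equality in \eqref{cheb} gives $\epsilon_i=\epsilon_j$. By the theorem of Rees \cite[Theorem 11.3.1]{SH}, all the $I_j$ have the same integral closure $\mathfrak b$. The group $\operatorname{Aut}(K'/K)$ permutes the maps $\phi_j|_R$, so it preserves $\mathfrak b$.

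Let $Z\subset Y'$ give a Rees valuation of $\mathfrak b$. The map $Z\to W$ defined by any sheet is generically finite onto its image, and it factors through $X$. Hence $Z_0=g(Z)$ is a divisor of $Y$, and $e_1(\cB\otimes\cO_{Z_0})>0$. Equality in \eqref{discrep} now forces $\omega_Y=\cN^{1-d}$ at the generic point of $Z_0$. So $Z_0$ is not exceptional over the blowup of $\n$. Since it lies in the closed fibre, it gives the $\n$-adic order valuation.

Thus every Rees valuation of $\mathfrak b$ extends the order valuation of $A$. These extensions are exactly the Rees valuations of $\n A'$, and $\operatorname{Aut}(K'/K)$ permutes them transitively. It follows that $\mathfrak b$ and $\n A'$ have the same Rees valuations, and that each of the two ideals has a constant value on them. Hence $\overline{\mathfrak b^a}=\overline{\n^bA'}$ for some $a,b$.

The minimal primes of $R$ are the kernels of the maps $\phi_j|_R$, and $A'$ is integral over each $\phi_j(R)$. So $I^a$ and $\n^bR$ have the same integral closure modulo every minimal prime, and therefore in $R$.
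\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} uses the field only to produce the regular ring $A$. Suppose instead that $R$ has mixed characteristic $p$, and that $\mathfrak q=(p,x_2,\dots,x_d)$ is a parameter ideal. Then $A$ can be taken to be a power series ring in $x_2,\dots,x_d$ over a Cohen ring. The same proof gives \eqref{bound}, with $\mathfrak q$ in place of $\m$ in the definitions of $e$ and $m(I)$. In particular the theorem holds as stated if $p$ is part of a minimal reduction of $\m$. We do not know whether it holds for every ring of mixed characteristic.
\end{remark}

\begin{discussion}
For an analytically unramified Cohen-Macaulay domain with infinite residue field, the bound of \cite{HH} is $e_1(I)\le\binom{e_0(I)-n}2$. Here $n=\lfloor(\len(R/\bar I)-1)/t\rfloor$, and $t$ is the essential rank of $I$. When $d\ge2$, this bound grows like $N^{2d}$ on the powers $I^N$, while \eqref{bound} and $e_1(I^N)$ both grow like $N^d$. For a numerical comparison, let
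$$R=\mathbb C[[x_1,x_2,y]]/(y^2-x_1^{20}-x_2^{20}),\qquad I=(x_1,x_2)^{10}+(y).$$
Then $e_0(I)=200$ and $\len(R/I)=55$. Whatever the essential rank, the bound of \cite{HH} is at least $\binom{146}2=10585$. Theorem~\ref{main} gives $190$, which is the value of $e_1(I)$.

The quadratic bounds can still be better when $e_0(I)$ is close to $e$, or in dimension one. For the ideal $(t^9,t^{10},t^{14},t^{15})$ of $k[[t^7,t^8,t^9,t^{10}]]$ considered in \cite{HH}, their bound is $21$ and ours is $27$.
\end{discussion}

\end{document}
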